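\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}

\title{The largest gap between fractional chromatic number and Hall ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g(n)$ be the largest ratio between the fractional chromatic number and the Hall ratio of an $n$-vertex graph. Dvo\v{r}\'ak, Ossona de Mendez and Wu asked for the value of $g(n)$ and noted that it is $O(\log n)$. Steiner proved that $g(n)=\Omega(\log n/(\log\log n)^3)$. We determine the first two terms of its asymptotic expansion:
$$g(n)=\log n-\log\log n+O(\log\log\log n),$$
where logarithms are natural. The same formula holds for the ordinary chromatic number.
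\end{abstract}
\maketitle

\section{Introduction}

By linear programming duality, the \emph{fractional chromatic number} of a graph $G$ is
\begin{equation}\tag{M}
\chi_f(G)=\max_{w}\frac{w(V(G))}{\alpha_w(G)},
\end{equation}
where $w$ ranges over the non-zero functions $V(G)\to[0,\infty)$ and $\alpha_w(G)$ is the largest weight of an independent set. Allowing only the weights $0$ and $1$ gives the \emph{Hall ratio}
$$\rho(G)=\max_{\emptyset\neq S\subseteq V(G)}\frac{|S|}{\alpha(G[S])}.$$
Thus $\rho(G)\le\chi_f(G)\le\chi(G)$.

Harris conjectured that $\chi_f(G)=O(\rho(G))$. Blumenthal et al.~\cite{blumenthal} refuted this, and Dvo\v{r}\'ak, Ossona de Mendez and Wu~\cite{dvorak} showed that $\chi_f$ is unbounded even on graphs of Hall ratio at most $18$. Davies, Hatzel and Yepremyan~\cite{davies} recently replaced $18$ by any constant larger than $2$. The quantitative form of the question is the following.

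\begin{problem}[Problem 4 in~\cite{dvorak}]\label{prob}
How large is $g(n)$, the maximum of $\chi_f(G)/\rho(G)$ over all graphs $G$ on $n$ vertices?
\end{problem}

Dvo\v{r}\'ak et al.\ placed $g(n)$ between $\Omega(\log\log n)$ and $O(\log n)$. The best lower bound that we know of in the literature is due to Steiner.

\begin{theorem}[Steiner~\cite{steiner}]
$g(n)=\Omega\big(\log n/(\log\log n)^3\big)$.
\end{theorem}

Our main result solves Problem~\ref{prob} up to an \emph{additive} error of $O(\log\log\log n)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] Every $n$-vertex graph $G$ satisfies $\chi(G)\le(\log n-\log\log n+2)\rho(G)$.
\item[(b)] Some $n$-vertex graph $G$ satisfies
$$\chi_f(G)\ge(\log n-\log\log n-C\log\log\log n)\rho(G).$$
\end{enumerate}
In particular, $g(n)=\log n-\log\log n+O(\log\log\log n)$.
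\end{theorem}

We do not know whether the error term can be reduced to $O(1)$.

Part (a) is a short analysis of greedy coloring. It parallels Slav\'ik's bound~\cite{slavik} for greedy set cover, in which the same two terms appear.

For part (b) we aim for a Hall ratio $r$ slightly larger than $\log n$. We give the $i$-th vertex weight about $r/i$ and arrange that no independent set weighs much more than $1$. A set $S$ of independence number $a$ may then contain roughly the first $ra$ vertices, and we must show that it cannot be noticeably larger. Dense parts of $S$ among the later vertices are excluded by using graphs in which every dense set contains a nearly maximum independent set. Sparse parts are handled by an exchange: we give up a small portion of an independent set of heavy vertices in return for a slightly larger number of lighter ones.

Several ingredients have earlier sources. Joins of graphs of different orders were used for this problem in~\cite{blumenthal}. Lemma~\ref{lem:phi} is a denser variant of Steiner's random graph~\cite{steiner} and uses his dyadic grouping of levels. Lemma~\ref{lem:simple} is modeled, in the complement, on a construction of Dudek and R\"odl~\cite{dudek}, and uses Wenger's geometry~\cite{wenger}. Lemma~\ref{lem:robust} replaces this geometry by intersecting families, in the spirit of Dinur and Safra~\cite{dinur}, and analyzes them through spreadness as in~\cite{kupavskii}.

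\medskip
\paragraph*{\textbf{Notation and Terminology.}}
Logarithms are natural unless a base is shown. The \emph{join} of graphs is their disjoint union together with all edges between different graphs. By (M), its fractional chromatic number is at least the sum of theirs. Powers of two may have negative exponents. We use the following tail bound several times.
\begin{enumerate}
\item[(T)] Suppose that events $E_i$ and numbers $p_i$ satisfy $\mathbb P[\bigcap_{i\in J}E_i]\le\prod_{i\in J}p_i$ for all index sets $J$. If $t>0$ and $t\ge8\sum p_i$, then the probability that at least $t$ of the events occur is at most $2^{-t}$.
\end{enumerate}
Indeed, for $j=\lceil t\rceil$ this probability is at most $(\sum p_i)^j/j!\le(e/8)^j$. Also, a uniformly random injection sends $j$ given elements into a given $\theta$-fraction of its codomain with probability at most $\theta^j$.

\medskip
\paragraph*{\textbf{Organization.}}
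Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:robust} supplies the building blocks for the graph constructed in Section~\ref{sec:con}. We estimate its fractional chromatic number in Section~\ref{sec:frac} and its Hall ratio in Section~\ref{sec:hall}, and finish the proof in Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:upper}

We may assume that $G$ has an edge, so $\rho:=\rho(G)\ge2$. Repeatedly remove a maximum independent set. After $j$ steps at most $n(1-1/\rho)^j$ vertices remain. Once at most $\rho$ vertices remain, give each its own color. By convexity, $\log\frac{\rho}{\rho-1}=\int_{\rho-1}^\rho\frac{dx}{x}\ge\frac1{\rho-1/2}$. Hence $\chi(G)\le(\rho-\frac12)\log(n/\rho)+1+\rho$, and
$$\frac{\chi(G)}{\rho}\le\Big(1-\frac1{2\rho}\Big)\log\frac n\rho+\frac32.$$
If $\rho\ge\log n$, we are done. Otherwise $\log(n/\rho)\ge\frac12\log n$. Using $y\ge1+\log y$ for $y=\frac{\log n}{4\rho}$, we get
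$$\frac{\chi(G)}{\rho}\le\log n-\log\rho-\frac{\log n}{4\rho}+\frac32\le\log n-\log\log n+\log4+\frac12.$$
Since $\log4+\frac12<2$, this proves part (a). \qed

\section{Graphs with robust independence number}\label{sec:robust}

We give two constructions of graphs in which every dense set contains a nearly maximum independent set. The first exists for every value of the independence number, and will be used for the heaviest vertices.

\begin{lemma}\label{lem:simple}
Let $p$ be a prime power and $z$ a positive integer. There is a graph $F$ with $p^3z$ vertices and $\alpha(F)\le z$ such that, for every integer $1\le y<z$, every set $S$ with $\alpha(F[S])\le y$ satisfies $|S|\le20p^2yz/(z-y)$.
\end{lemma}

\begin{proof}
Consider the $p^3$ affine lines in $\mathbb F_p^3$ with directions $(1,\xi,\xi^2)$, $\xi\in\mathbb F_p$. Each point is on $p$ of them. Any three of these directions are linearly independent, so the lines form no triangle. Hence any set of pairwise collinear points lies on one line.

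Let $V(F)=\mathbb F_p^3\times[z]$. Independently for each line and each point on it, number the $z$ vertices over that point by a uniformly random bijection with $[z]$. Two vertices are non-adjacent exactly if some line contains both their points and gives them different numbers. An independent set lies over one line and has distinct numbers there, so $\alpha(F)\le z$.

Fix $y$, and put $\theta=y/z$ and $s=\lceil20p^2y/(1-\theta)\rceil$. If $\alpha(F[S])\le y$, then $S$ receives at most $y$ different numbers on each line. The probability that this happens for some set of size $s$ is at most
$$\binom{p^3z}{s}\binom zy^{p^3}\theta^{ps}.$$
Since $1-\theta\le\log(1/\theta)$, we have $e/\theta\le\theta^{-2/(1-\theta)}$ and $ep(1-\theta)/8\le\theta^{-p/8}$. Therefore
$$\binom zy^{p^3}\le\theta^{-ps/10},\qquad
\binom{p^3z}{s}\le\Big(\frac{ep(1-\theta)}{20\theta}\Big)^s\le\big(0.4\,\theta^{-1-p/8}\big)^s.$$
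As $p\ge2$, the probability is at most $0.4^s\le0.4^y$. The sum of these bounds over $y$ is less than $1$.
\end{proof}

\begin{lemma}\label{lem:initial}
For sufficiently large real $r$ and $1\le y\le r^{1/10}$, there is a graph with at most $re^y$ vertices, Hall ratio at most $r$ and fractional chromatic number at least $r(y-7)$.
\end{lemma}

\begin{proof}
Let $p$ be the power of two in $(r^{0.3}/2,r^{0.3}]$, and put $b=\lfloor r/p^3\rfloor-5$ and $k=\lfloor by\rfloor$. Then $r^{0.1}-6\le b\le8r^{0.1}$ and $k\le8r^{0.2}$. Define $Z_0=0$, $z_j=\lfloor Z_{j-1}/b\rfloor+1$ and $Z_j=Z_{j-1}+z_j$. Then
$$Z_j\ge(1+1/b)Z_{j-1},\qquad Z_j+b\le(1+1/b)(Z_{j-1}+b).$$
Take the join of the graphs $F_1,\dots,F_k$ given by Lemma~\ref{lem:simple} for $z_1,\dots,z_k$. It has $p^3Z_k\le p^3be^y\le re^y$ vertices. Its fractional chromatic number is at least $kp^3\ge(r-6p^3)y-p^3\ge r(y-7)$.

Let $S$ be a set of independence number $a\ge1$, and let $i\le k$ be maximal with $Z_i\le(b+1)a$. If $i=k$, then $|S|\le ra$. Otherwise $z_{i+1}\le3a$, so $F_1,\dots,F_{i+1}$ have at most $p^3(b+4)a$ vertices in total. For $j\ge1$ we have
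$$z_{i+1+j}>Z_{i+j}/b\ge(1+1/b)^ja\ge(1+j/b)a.$$
By Lemma~\ref{lem:simple}, $S$ has at most $20p^2a(1+b/j)$ vertices in $F_{i+1+j}$. These bounds sum to at most $20p^2a(k+b+b\log k)\le p^3a$. Thus $|S|\le p^3(b+5)a\le ra$.
\end{proof}

The second construction needs a large independence number, but it reaches high precision with a much smaller ratio $|V(F)|/\alpha(F)$. It relies on two known results. The first is the permanent inequality of Carlen, Lieb and Loss~\cite{carlen}.

\begin{lemma}[\cite{carlen}]\label{lem:cll}
Let $\pi_1,\dots,\pi_N$ be independent uniformly random bijections $[Q]\to\mathbb Z_Q$, and let $X_j=(\pi_1(j),\dots,\pi_N(j))$. For all $f_1,\dots,f_Q:\mathbb Z_Q^N\to[0,\infty)$,
$$\mathbb E\prod_{j=1}^Qf_j(X_j)\le\prod_{j=1}^Q\big(\mathbb E f_j(X_j)^2\big)^{1/2}.$$
\end{lemma}

The inequality in~\cite{carlen} is the case $N=1$. Applying it to one coordinate at a time gives the general case.

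The second result is a form of the spread lemma~\cite{alweiss,frankston}. It follows by applying \cite[Theorem 1.6]{frankston} to two disjoint random subsets of $[m]$ of size $\lfloor m/2\rfloor$.

\begin{lemma}[\cite{alweiss,frankston}]\label{lem:spread}
There is an absolute constant $C_0$ such that the following holds for large $m$ and $\kappa\ge C_0\log m$. Let $X$ be a uniformly random member of a non-empty multiset of non-empty, pairwise intersecting subsets of $[m]$. Then $\mathbb P[Y\subseteq X]>\kappa^{-|Y|}$ for some non-empty $Y\subseteq[m]$.
\end{lemma}

\begin{lemma}\label{lem:robust}
For every $A\ge1$ there is $A'$ such that, for all large $u$, there is a power of two $2\le q\le u^{A'}$ with the following property. Let $u^{A'}\le\log z\le2^u$, and let $M\in[z/4,z/2]$ be an integer. Then there is a graph $F$ such that
\begin{enumerate}
\item[(a)] $V(F)$ is partitioned into $4q$ independent sets of size $M$,
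\item[(b)] $\alpha(F)\le z$, and
\item[(c)] every set of at least $u^{-A}|V(F)|$ vertices contains an independent set of size at least $(1-(\log z)^{-2})z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose powers of two $K\in[u^{A+2},2u^{A+2})$ and $Q\in(u^5K,2u^5K]$. Put
$$q=\frac{KQ^3}8,\qquad\beta=\frac{u^{-A}}{256},\qquad\eps=\frac1{3(\log z)^2},\qquad m=\lceil(\log z)^{3/4}\rceil.$$
Take $A'$ so large that $u^{A'/4}\ge100KQ^3/\beta$.

Let $\Omega$ be the set of $3\times m$ matrices over $\mathbb Z_Q$. A \emph{line} $\ell$ is a choice of one position in each row, and $\Omega_\ell$ is the set of matrices that vanish on $\ell$. An \emph{$\ell$-flower} is an ordered $K$-tuple from $\Omega_\ell$ whose members have pairwise distinct entries at every position outside $\ell$. The number $f$ of $\ell$-flowers does not depend on $\ell$, and $f\le Q^{3Km}\le\eps z$. Let $z'$ be the largest multiple of $f$ not exceeding $(1-\eps)z$. Then $z'\ge(1-2\eps)z$.

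Take $z'/f$ copies of each $\ell$-flower. By symmetry, each $\omega\in\Omega_\ell$ occurs in $D:=Kz'/|\Omega_\ell|$ of these copies. We define a graph $F_0$ on $\Omega\times[D]$, a set of size $KQ^3z'=8qz'$. Independently for each $\ell$ and each $\omega\in\Omega_\ell$, match the $D$ vertices over $\omega$ uniformly at random to the $D$ copies in which $\omega$ occurs. This partitions $\Omega_\ell\times[D]$ into $z'$ sets of size $K$, the \emph{$\ell$-cells}. Two vertices are non-adjacent in $F_0$ exactly if they lie in different $\ell$-cells for some $\ell$. The matrices of two vertices in the same $\ell$-cell have no common zero outside $\ell$, so every cell is a clique.

\begin{claim}\label{cl:alpha}
$\alpha(F_0)\le(1+\eps)z'\le z$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:alpha}]
Let $I$ be independent with $|I|>z'$. Let $\mathcal F_i\subseteq\mathbb Z_Q^m$ be the set of $i$-th rows of its matrices, and write $\mu$ for uniform measure. Any two members of $\mathcal F_i$, equal or not, have a common zero. So $\mathcal F_i$ contains at most one of the $Q$ translates of any vector by constant vectors, and $\mu(\mathcal F_i)\le1/Q$. The product of the three measures is at least $1/(KQ^3)$. Hence each is at least $1/(KQ)$.

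Apply Lemma~\ref{lem:spread} with $\kappa=u^2$ to the zero sets of the members of $\mathcal F_i$. The resulting set $Y$ satisfies $Q^{-|Y|}>\kappa^{-|Y|}/(KQ)$. Since $Q>\kappa^2K$, it consists of a single position $e_i$. Delete this position from the members of $\mathcal F_i$. Let $\mathcal A$ be the family obtained from those that vanish at $e_i$, and $\mathcal B$ the family obtained from the others. Then $\mu(\mathcal A)\ge1/(\kappa K)$, and each member of $\mathcal A$ has a common zero with each member of $\mathcal B$.

In Lemma~\ref{lem:cll} with $N=m-1$, the event $X_1\in\mathcal B$ therefore forces $X_2,\dots,X_Q\notin\mathcal A$. Consequently
$$\mu(\mathcal B)\le\Big(1-\frac1{\kappa K}\Big)^{(Q-1)/2}\le e^{-u^3/4}\le\frac{\eps}{3KQ^3}.$$
For $\ell=(e_1,e_2,e_3)$, at most $\eps z'$ vertices of $I$ thus lie outside $\Omega_\ell\times[D]$. At most $z'$ lie inside, one per cell.
\end{proof}

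\begin{claim}\label{cl:hit}
With positive probability, every set of at least $32\beta|V(F_0)|$ vertices contains an independent set of size at least $(1-\eps)z'\ge(1-3\eps)z$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:hit}]
Fix such a set $S$, and let $s(\omega)$ be its density in $\{\omega\}\times[D]$. By Chebyshev's inequality, all but a fraction $12Q/m\le\beta$ of the matrices have at least $m/(2Q)$ zeros in each row. If we choose $\ell$ and then $\omega\in\Omega_\ell$ uniformly, each such matrix has probability at least $1/(8|\Omega|)$. So $\mathbb Es(\omega)\ge2\beta$, and there are at least $\beta m^3$ lines $\ell$ for which $s$ has mean at least $\beta$ on $\Omega_\ell$.

Fix such a line. The events that its cells miss $S$ satisfy the hypothesis of (T), where the number $p_i$ for a cell is the product of $1-s(\omega)$ over its flower. By Lemma~\ref{lem:cll},
$$\sum p_i\le z'(1-\beta)^{K/2}\le\eps z'/8.$$
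Thus at least $\eps z'$ cells miss $S$ with probability at most $2^{-\eps z'}$. Different lines are independent, and $\eps\beta m^3\ge2KQ^3$. So this happens for all of these lines with probability at most $4^{-|V(F_0)|}$. By a union bound, with positive probability every such $S$ meets at least $(1-\eps)z'$ cells of some line. Choose one vertex of $S$ from each of these cells.
\end{proof}

Fix $F_0$ as in Claim~\ref{cl:hit}. We have $|V(F_0)|/8\le4qM\le|V(F_0)|/2$. By Claim~\ref{cl:hit} we can greedily choose $4q$ disjoint independent sets of size $M$. The graph $F$ induced on their union satisfies (a), (b) and (c).
\end{proof}

\section{The construction}\label{sec:con}

From now on $n$ is sufficiently large. Put $u=\lceil\log_2\log n\rceil$, $T=2^u$ and $R=100u$. Let $q_1$ be given by Lemma~\ref{lem:robust} for $A=3$. We write $F_1(z)$ for the corresponding graph with $M=z/4$, which has $q_1z$ vertices. Let $P$ be the power of two in $[8Rq_1,16Rq_1)$. Let $q_2$ be given by Lemma~\ref{lem:robust} for an absolute constant $A=A_2$ with $u^{A_2}\ge4P$.

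Let $L$ be a power of two with $u^{C_1}\le L<2u^{C_1}$, where $C_1$ is a sufficiently large absolute constant. In particular,
$$u,R,q_1,P,q_2\le L^{1/100}\qquad\text{and}\qquad L\le T^{1/100}.$$
Define
$$\Delta=L^4,\qquad r=\frac{2\Delta T}{\log2},\qquad z_0=2^{\lceil L^{1/3}\rceil},\qquad k=\Big\lfloor\log_2\frac n{2rz_0}\Big\rfloor\le2T.$$
For $s=iT+j$ with $0\le i<k$ and $0\le j<T$, let $z_s=\lceil T2^{j/T}\rceil2^iz_0/T$. This sequence is non-decreasing, satisfies $z_{s+T}=2z_s$, and obeys
\begin{equation}\label{eq:z}
z_02^{s/T}\le z_s\le\hat z_s:=z_02^{(s+2)/T}.
\end{equation}
Every $z_s$ is a multiple of the large power of two $z_0/T$, so all subdivisions below are exact. We apply Lemma~\ref{lem:robust} only with $z_0/T\le z\le n$. This is within its range when $C_1$ is large.

A \emph{type} is a pair $\pi=(W,x)$ of powers of two with $W\le T$ and $1/W\le x\le1/2$. There are at most $u^2$ types.

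For $0\le s<kT$, \emph{segment} $s$ consists of a left and a right \emph{half}. Each half is an ordered set of $\Delta z_s$ vertices, and each of these vertices has weight $w(v)=1/z_s$. The left halves form one \emph{side} and the right halves form the other. For a power of two $1\le W\le T$, a \emph{$W$-window} is the union of the halves on one side of the segments $jW,\dots,jW+W-1$, for some integer $j$. The $T$-windows are called \emph{levels}. For a power of two $x\in[1/T,1]$, we cut each half into intervals of weight $x/L$, called \emph{$x$-clusters}. These partitions are nested.

A \emph{class} $C$ is a union of $x$-clusters in one level, for a specified $x$. We call them the clusters of $C$. The class comes with a graph $F_C$, whose vertices are called \emph{spots}. It also comes with a map $C\to V(F_C)$ that sends each cluster of $C$ injectively to an independent set. We say that a vertex \emph{occupies} its image.

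\begin{construction}\label{con:classes}
We create three kinds of classes, in the following order.
\begin{enumerate}
\item \emph{Blocks.} Cut each half of segment $s$ into intervals of weight $q_2$, the blocks. Assign types to them so that each type gets at least a $1/(2u^2)$-fraction of the blocks in each half. Identify a block of type $(W,x)$ with the graph of Lemma~\ref{lem:robust} for $A=A_2$, $z=(1-x)z_s$ and $M=z_s/4$, so that its $1$-clusters are independent.

\item \emph{Columns.} In each half of segment $s$, arrange the blocks in batches of $q_1L$. The $j$-th column of a batch consists of the $j$-th $1$-cluster of each of its blocks. Identify each column with $F_1(z_s)$, so that its $1$-clusters are independent.

\item \emph{$\pi$-classes.} Process the types $\pi=(W,x)$ in order of non-increasing $x$, with $R$ rounds for each type. In each round, do the following for every $W$-window, whose first segment we denote by $s$.

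Take $W\Delta/L$ new copies of $F_1(xz_s)$, and cut each into $q_1L/2$ independent \emph{parts} of size $2xz_s/L$. Distribute the $x$-clusters of the window uniformly at random among all these parts, with exactly $2L/(q_1x)$ clusters per part. Map each cluster into its part by a uniformly random injection. \emph{Reject} a cluster if it lies in a block, a column or a class of an earlier round together with another cluster sent to the same copy. The unrejected clusters sent to one copy form a $\pi$-class.
\end{enumerate}
All random choices are independent.
\end{construction}

Every class has weight at most $L$, and every vertex is in at most $Ru^2+2\le u^4$ classes. The rejection rule and the nesting of the clusters ensure the following.
\begin{equation}\label{eq:linear}
\text{For distinct classes $C,C'$, the set $C\cap C'$ lies in one cluster of $C$.}
\end{equation}

\begin{lemma}\label{lem:expand}
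The random choices can be made so that the following holds for every type $\pi=(W,x)$ and every $W$-window $U$ with first segment $s$. The $\pi$-classes in $U$ have $RW\Delta q_1xz_s/L$ spots in total. If $S\subseteq U$ occupies $y$ of these spots and $y$ is at most $1/64$ of the total, then $|S|\le3y$.
\end{lemma}

\begin{proof}
There are at most $T^3$ pairs $(\pi,U)$. For one such pair, let $h$ be the number of parts per round and $N$ their common size. There are at most $T^3$ clusters in $U$, each of size at most $N$, and $Rh\le T^3$. We first choose the distributions of clusters so that, for every pair,
\begin{enumerate}
\item[(i)] each cluster is rejected in fewer than $R/2$ of the $R$ rounds, and
\item[(ii)] for each set of $j\le Rh/32$ parts, at most $j$ clusters are sent to one of these parts in at least $R/4$ rounds.
\end{enumerate}

For (i), condition on all earlier rounds. A cluster shares an earlier class with at most $u^4L^2/x$ other clusters. Each of them goes to the same copy with probability at most $L/(W\Delta)$. So the cluster is rejected with probability at most $u^4L^3/(xW\Delta)\le1/16$. By (T), it violates (i) with probability at most $2^{-R/2}=T^{-50}$.

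For (ii), fix $j\ge1$ parts and $j$ clusters. The expected number of times that one of these clusters is sent to one of these parts is $j^2/h\le jR/32$. By (T), this number reaches $jR/4$ with probability at most $T^{-25j}$. There are at most $T^{6j}$ choices of parts and clusters. A union bound gives (i) and (ii).

Now choose the injections. Fix a set $Y$ of $y$ spots with $1\le y\le RhN/64$. Call a part \emph{heavy} if more than half of it lies in $Y$. There are at most $2y/N$ heavy parts. By (ii), the clusters sent to heavy parts in at least $R/4$ rounds contain at most $2y$ vertices in total.

By (i), every other cluster is unrejected and in a non-heavy part in at least $R/4$ rounds. Put $\theta=\min\{1/2,y/N\}$. Then $y$ given vertices from these other clusters occupy only spots of $Y$ with probability at most $\theta^{Ry/4}$. The number of choices for $Y$ and these vertices is at most $\binom{T^3N}{y}^2\le(eT^3/\theta)^{2y}$. The product of the two bounds is at most $(4e^2T^{-19})^y$. Summing over $y$ and $(\pi,U)$, we find injections for which none of these events occurs. This gives $|S|\le3y$ for $y\ge1$. If $y=0$, then $S=\emptyset$ by (i).
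\end{proof}

The edges between different levels of one side come from the following graph.

\begin{lemma}\label{lem:phi}
Let $V_0,\dots,V_{k-1}$ be the levels of one side. There is a graph $\Phi$ on their union in which each level is independent, such that
\begin{enumerate}
\item[(a)] if $i\ne j$, then any subsets of $V_i$ and $V_j$ of density at least $T^{-6}$ are joined by an edge, and
\item[(b)] $\rho(\Phi)\le100u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $|V_i|=2^i|V_0|$. For $i<j$, include each edge between $V_i$ and $V_j$ independently with probability $T^{13}/|V_i|$. Then (a) fails for this pair with probability at most $4^{|V_j|}e^{-T|V_j|}$, so (a) holds with high probability.

Let $0\le i<k$, $26u\le b\le k$ and $1\le t\le2^{-b}|V_i|$. Put $\theta=t/|V_i|$, so that $\theta\le2^{-b}\le T^{-26}$. The levels with indices in $[i,i+b]$ have at most $2|V_i|/\theta$ vertices. The probability that some $t$ of them span at least $8t$ edges is at most
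$$(2e\theta^{-2})^t(\theta T^{13})^{8t}\le(2e\theta^2)^t\le T^{-50t}.$$
With high probability none of these events occurs. All the sets in question then induce $15$-degenerate, and hence $16$-colorable, graphs.

Given a non-empty set $S$, let $i_0$ be the least integer with $2^{i_0}|V_0|\ge|S|$, and put $i_1=\max\{i_0,0\}$. The levels with index at most $i_0-3$ have fewer than $|S|/2$ vertices. At most $26u+2$ further levels have index less than $i_1+26u$. The remaining indices are covered by at most $u+1$ intervals $[i_1+b,i_1+2b]$ with $b=26u\cdot2^j$, and $S$ is $16$-colorable on each. So at least half of $S$ can be colored with $50u$ colors, which proves (b).
\end{proof}

It remains to connect the two sides. Let $\mathbb F$ be the field with $T^2$ elements, and fix a set of $RT\Delta/L\le T^2$ of its elements, called \emph{tags}. For each type $\pi$ and each level, assign the tags bijectively to the $\pi$-classes of that level. The \emph{$\pi$-tags} of a vertex are the tags of the at most $R$ $\pi$-classes containing it.

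A \emph{label} is a polynomial over $\mathbb F$ of degree less than $6u$. Assign the $T^{12u}$ labels cyclically to the vertices of each half. Then every cluster contains every label equally often. Fix $H\subseteq\mathbb F$ with $|H|=T^2/P$. A label $f$, or a vertex carrying it, \emph{accepts} a tag $\tau$ if $f(\tau)\in H$. A uniformly random label accepts each tag with probability $1/P$, and any $6u$ of these events are independent.

\begin{construction}\label{con:graph}
Fix classes as in Lemma~\ref{lem:expand}, and a graph $\Phi$ as in Lemma~\ref{lem:phi} on each side. Define $G^*$ on the union of all segments as follows.
\begin{enumerate}
\item Two vertices of one level are non-adjacent exactly if they occupy distinct non-adjacent spots of some class containing both.
\item Two vertices in different levels of one side are adjacent exactly if they are adjacent in $\Phi$.
\item Let $v,v'$ be on opposite sides, in segments $s\le s'$ respectively, and let $\pi$ be the type of the block containing $v$. They are non-adjacent exactly if $s<s'$ and $v$ accepts a $\pi$-tag of $v'$.
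\end{enumerate}
For $y\ge z_0$ put $\eps(y)=1/T+(\log y)^{-2}$. Obtain $G_1$ from $G^*$ by deleting $\lceil2000\eps(z_s)\Delta z_s\rceil$ arbitrary vertices from each segment $s$.
\end{construction}

Segments and classes always refer to $G^*$. Note that
\begin{equation}\label{eq:order}
|V(G_1)|\le4\Delta T2^kz_0\le n\log2.
\end{equation}

\section{Fractional chromatic number}\label{sec:frac}

\begin{lemma}\label{lem:frac}
$\chi_f(G_1)\ge r\big(\log\frac n{rz_0}-O(1)\big)$.
\end{lemma}

\begin{proof}
The total weight of $G^*$ is $2\Delta kT=rk\log2$. Since $\log z_{iT+j}\ge(i+1)\log2$ and $k\le2T$, the deleted vertices have weight $O(r)$. By (M), it suffices to show that every independent set of $G^*$ has weight at most $1+1/T$. We start with a single level.

\begin{claim}\label{cl:level}
Let $J$ be an independent set of $G^*$ within one level, and let $C$ be a class.
\begin{enumerate}
\item[(a)] If $J\subseteq C$, then $w(J)$ is at most $1-x$ when $C$ is a block of type $(W,x)$, at most $1$ when $C$ is a column, and at most $x$ when $C$ is a $(W,x)$-class.
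\item[(b)] If $J\not\subseteq C$, then $w(J\cap C)$ is at most $u^4$ times the weight of a cluster of $C$.
\item[(c)] If $J$ is contained in no class, then $w(J)\le1/2$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:level}]
For (a), any two vertices of $J$ occupy distinct non-adjacent spots of some class. If this class is not $C$, then by \eqref{eq:linear} they lie in one cluster of $C$. In either case they occupy distinct non-adjacent spots of $C$. So $|J|\le\alpha(F_C)$, which gives the stated bounds.

For (b), pick $v\in J\setminus C$. The at most $u^4$ classes containing $v$ cover $J$, and each meets $C$ within one cluster of $C$. For (c), cover $J$ by the classes containing one of its vertices. By (b), $w(J)\le u^8/L\le1/2$.
\end{proof}

Take an independent set of $G^*$, and discard its intersection with each block in which it has weight less than $T^{-4}$. There are at most $T^3$ blocks, so we lose weight at most $1/T$. Let $I$ be the remaining set. We must show that $w(I)\le1$. If $I$ meets a level, it has density at least $T^{-5}/(2\Delta)\ge T^{-6}$ there. By Lemma~\ref{lem:phi}(a), $I$ meets at most one level on each side.

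\begin{claim}\label{cl:tags}
Let $B$ be a block of type $\pi$ that meets $I$. The vertices of $I$ on the other side and in later segments are covered by at most $u^3$ $\pi$-classes.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:tags}]
The set $\mathcal L$ of labels occurring on $I\cap B$ contains at least a fraction $T^{-4}/q_2\ge T^{-5}$ of all labels. Call a tag \emph{popular} if at least $|\mathcal L|/R$ labels in $\mathcal L$ accept it. For each vertex $v$ in question, every label in $\mathcal L$ accepts a $\pi$-tag of $v$. So $v$ has a popular $\pi$-tag. These vertices lie in one level, so it suffices to show that there are fewer than $12uR\le u^3$ popular tags.

Suppose not, and fix $12uR$ popular tags. On average, a label in $\mathcal L$ accepts at least $12u$ of them. Hence at least $|\mathcal L|/(2R)$ labels accept at least $6u$ of them. However, the fraction of all labels with this property is at most
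$$\binom{12uR}{6u}P^{-6u}\le(2eR/P)^{6u}\le T^{-6}<\frac{T^{-5}}{2R},$$
a contradiction.
\end{proof}

If $I$ lies on one side, Claim~\ref{cl:level} gives $w(I)\le1$. Otherwise let $I_1,I_2$ be its parts on the two sides. No segment meets both. We may assume that the first segment meeting $I$ meets $I_1$, say in a block $B$ of type $\pi=(W,x)$. By Claim~\ref{cl:tags}, at most $u^3$ $\pi$-classes cover $I_2$. Claim~\ref{cl:level}(a) and (b) give
$$w(I_2)\le\max\{x,u^7x/L\}=x\le1/2.$$
If $I_1\subseteq B$, then $w(I_1)\le1-x$ and we are done. Otherwise it suffices to show that $w(I_1)\le1/2$. By Claim~\ref{cl:level}, this holds unless $I_1$ lies in a column $C$.

In that case pick $v\in I_2$. Apply Claim~\ref{cl:tags} to the block containing $v$. Together with \eqref{eq:linear}, it shows that the vertices of $I_1$ in segments after that of $v$ have weight at most $u^3/L$. Any other vertex of $I_1$ must accept one of the at most $R$ $\pi'$-tags of $v$, where $\pi'$ is the type of its own block. At most a fraction $R/P$ of each cluster of $C$ does so. As $w(C)=q_1$, we obtain $w(I_1)\le u^3/L+q_1R/P\le1/2$.
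\end{proof}

\section{Hall ratio}\label{sec:hall}

The next lemma bounds the Hall ratio of $G_1$ by $r$, with enough slack to take a join with the graph of Lemma~\ref{lem:initial}.

\begin{lemma}\label{lem:hall}
Let $\emptyset\ne S\subseteq V(G_1)$ and $a=\alpha(G_1[S])$. Then $|S|\le ra/\sqrt L$ or $|S|\le ra-rz_0/L$.
\end{lemma}

\begin{proof}
Define the real number $\sigma$ by $a=z_02^{\sigma/T}$. Put $\eps=\eps(\max\{a,z_0\})=o(1)$ and $d_0=100\eps T$, so that $100\le d_0\le T$. Let $S_s$ be the part of $S$ in segment $s$. For integers $s$ that do not index a segment, put $S_s=\emptyset$.

Consider a class whose graph was defined in terms of some $z_s\ge a/2$. Its parameter $z$ is at least $z_s/T\ge\sqrt{\max\{a,z_0\}}$. Hence the independent sets given by Lemma~\ref{lem:robust}(c) have size at least $(1-4\eps)z$. We apply (c) only to such classes.

If $s\ge\sigma+d_0$, then $(1-4\eps)z_s>a$ by \eqref{eq:z}. So $S$ has density less than $u^{-3}$ in every column of segment $s$, and
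\begin{equation}\label{eq:columns}
|S_s|\le2u^{-3}\Delta z_s\qquad\text{for every segment }s\ge\sigma+d_0.
\end{equation}
Call segment $s$ \emph{rich} if $S$ misses at most $\Delta z_s/(4u^2)$ of its vertices. By \eqref{eq:columns}, every rich segment satisfies $s<\sigma+d_0$. If there is a rich segment, let $s_0$ be the last one and put
$$d=\min\{T,\max\{d_0,\sigma-s_0\}\}.$$
If there is none, put $d=T$. The first claim is the exchange mentioned in the introduction.

\begin{claim}\label{cl:trade}
Fix a side and a type $\pi=(W,x)$. All but at most $16P$ tags $\tau$ have the following property. Let $J\subseteq S$ be an independent set on this side, in segments $s\ge\sigma+d_0$, all of whose vertices have $\tau$ as a $\pi$-tag. Then $|J|\le(x+d/T)a$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:trade}]
This is trivial if $d=T$. Otherwise $s_0\ge\sigma-d$, so $z_{s_0}\ge a2^{-d/T}$. Since $s_0$ is rich, its half on the other side has a block $B$ of type $\pi$ with $|S\cap B|\ge|B|/2$.

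Call $\tau$ \emph{bad} if fewer than $|B|/(4P)$ vertices of $S\cap B$ accept it. Under the uniform measure on $B$, the functions $\mathbf 1[v\text{ accepts }\tau]-1/P$ are pairwise orthogonal and have squared norm at most $1/P$. For bad $\tau$, the inner product with $\mathbf 1_S$ is at most $-1/(4P)$. By Bessel's inequality, at most $16P$ tags are bad.

Suppose that $\tau$ is not bad. By Lemma~\ref{lem:robust}(c), the vertices of $S\cap B$ that accept $\tau$ contain an independent set of size at least $(1-4\eps)(1-x)z_{s_0}$. By rule (3) of Construction~\ref{con:graph}, its union with $J$ is independent. Therefore
$$|J|\le a-(1-4\eps)(1-x)(1-0.7d/T)a\le(x+d/T)a.\qedhere$$
\end{proof}

\begin{claim}\label{cl:tail}
$\sum_{s\ge\sigma+64d}|S_s|\le d\Delta a/\sqrt L$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:tail}]
Fix a side. Call a level \emph{far} if its first segment $s$ satisfies $z_s\ge L^{1/4}a$.

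First consider a segment $s\ge\sigma+64d$ in a level that is not far. Let $W$ be the largest power of two not exceeding $\min\{T,(s-\sigma)/2\}$. Let $U$ be the $W$-window meeting this segment, and let $s_1$ be the first segment of $U$. Then $s_1-\sigma\ge\max\{W,32d\}$ and $z_{s_1}\le2L^{1/4}a$. If $W<T$, then also $s_1-\sigma<4W$. So at most three windows arise for each $W<T$. At most $\log_2L\le u$ arise for $W=T$, which makes at most $4u$ in total.

For such a window put $D=\min\{s_1-\sigma,32T\}$. Then $D\ge32d$ and $W\le D\le32W$. Let $x$ be the power of two with $8d\le xD<16d$. We have $x\le1/2$ and $1\le xW\le16d$, so $\pi=(W,x)$ is a type.

Suppose that $S$ occupies at least a fraction $u^{-3}$ of the spots of a $\pi$-class in $U$. By Lemma~\ref{lem:robust}(c), this class contains an independent subset of $S$ of size at least
$$(1-4\eps)xz_{s_1}\ge(1-4\eps)\Big(1+\frac{D\log2}T\Big)xa\ge\Big(1+\frac D{2T}\Big)xa>\Big(x+\frac dT\Big)a.$$
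By Claim~\ref{cl:trade}, this can happen for at most $16P$ of the $RW\Delta/L\ge L^3$ $\pi$-classes in $U$. Thus $S$ occupies at most a fraction $2u^{-3}$ of all their spots. Lemma~\ref{lem:expand} gives
$$|S\cap U|\le6u^{-3}\,\frac{RW\Delta q_1xz_{s_1}}L\le d\Delta aL^{-0.7}.$$

Now consider the far levels, all of which start after $\sigma+d_0$. Use the type $\pi=(T,x)$ with $d/(4T)<x\le d/(2T)$. For a tag $\tau$, let $y_\tau$ be the total number of spots occupied by $S$ in the $\pi$-classes with tag $\tau$ in far levels.

Choose one vertex of $S$ for each of these spots. Each level has one $\pi$-class with tag $\tau$, and its graph is $4q_1$-colorable. So at least $y_\tau/(4q_1)$ of the chosen vertices span no edge within a level. By Lemma~\ref{lem:phi}(b), at least $y_\tau/(400uq_1)$ of them form an independent set. Thus $y_\tau\le400uq_1a$ for every tag. By Claim~\ref{cl:trade}, $y_\tau\le800uq_1da/T$ for all but $16P$ tags. Therefore
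$$\sum_\tau y_\tau\le\frac{800uq_1Rd\Delta a}L+6400uq_1Pa\le d\Delta aL^{-0.9}.$$
The $\pi$-classes of each single far level have at least $d\Delta aL^{-3/4}$ spots. So Lemma~\ref{lem:expand} applies in every far level, and these levels together contain at most $3d\Delta aL^{-0.9}$ vertices of $S$.

Summing over both sides gives at most $2(4uL^{-0.7}+3L^{-0.9})d\Delta a\le d\Delta a/\sqrt L$ vertices.
\end{proof}

If $\sigma\le-64T$, then Claim~\ref{cl:tail} covers every segment, and $|S|\le T\Delta a/\sqrt L\le ra/\sqrt L$. So assume that $\sigma>-64T$, that is, $a>2^{-64}z_0$.

Segments $s<\sigma+64d$ satisfy $z_s\le2^{65}a$. By \eqref{eq:columns} and Claim~\ref{cl:tail},
\begin{equation}\label{eq:tail}
\sum_{s\ge\sigma+d_0}|S_s|\le\big(2^{72}u^{-3}+L^{-1/2}\big)d\Delta a\le\frac{d\Delta a}{30u^2}.
\end{equation}
Extend the definition of $\hat z_s$ in \eqref{eq:z} to all integers $s$. Summing a geometric series, we get
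\begin{equation}\label{eq:head}
\sum_{s<\sigma+d_0}2\Delta\hat z_s\le\frac{2\Delta a\,2^{(d_0+2)/T}}{1-2^{-1/T}}\le(1+100\eps)ra.
\end{equation}
Let $E=\sum_{s<\sigma+d_0}(2\Delta\hat z_s-|S_s|)$. All terms of this sum are non-negative, and $\hat z_s\ge a/2$ for $s\ge\sigma-T$. We bound $E$ from below in three ways.
\begin{enumerate}
\item[(i)] A segment $s\le\sigma$ satisfies $\eps(z_s)\ge0.9\eps$, so at least a fraction $900\eps$ of it was deleted. Hence each of the $T$ integers in $(\sigma-T,\sigma]$ contributes at least $900\eps\Delta a$, whether or not it indexes a segment. Thus $E\ge900\eps\Delta Ta\ge300\eps ra$.
\item[(ii)] If $d>d_0$, then no integer in $(\sigma-d,\sigma]$ indexes a rich segment, so each contributes at least $\Delta a/(8u^2)$. Thus $E\ge d\Delta a/(10u^2)$. For $d=d_0$, the same bound follows from (i).
\item[(iii)] The $T$ largest integers below $\min\{\sigma,0\}$ index no segment. Thus $E\ge\Delta T\min\{a,z_0\}\ge3rz_0/L$.
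\end{enumerate}
By (i), the error term $100\eps ra$ in \eqref{eq:head} is at most $E/3$. By (ii), so is the right side of \eqref{eq:tail}. Using (iii), we conclude that
$$|S|\le\Big(ra+\frac E3\Big)-E+\frac E3\le ra-\frac{rz_0}L.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b)}\label{sec:main}

Apply Lemma~\ref{lem:initial} with $(1-1/\sqrt L)r$ in place of $r$ and with $y=\log(z_0/L)\le L^{1/3}$. We obtain a graph $G_0$ with
$$|V(G_0)|\le\frac{rz_0}L,\qquad\rho(G_0)\le\Big(1-\frac1{\sqrt L}\Big)r,\qquad\chi_f(G_0)\ge r\Big(\log\frac{z_0}L-8\Big).$$
Let $G$ be the join of $G_0$ and $G_1$. By \eqref{eq:order}, it has at most $n$ vertices.

Let $S\subseteq V(G)$ have independence number $a$. Its part in $G_0$ has size at most $(1-1/\sqrt L)ra$, and also at most $rz_0/L$. By Lemma~\ref{lem:hall}, its part in $G_1$ has size at most $ra/\sqrt L$ or at most $ra-rz_0/L$. In both cases $|S|\le ra$. Hence $\rho(G)\le r$.

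By Lemma~\ref{lem:frac},
$$\chi_f(G)\ge\chi_f(G_0)+\chi_f(G_1)\ge r\Big(\log\frac n{rL}-O(1)\Big).$$
We have $rL=O(TL^5)$, where $T<2\log n$ and $L=(\log\log n)^{O(1)}$. Therefore
$$\frac{\chi_f(G)}{\rho(G)}\ge\log n-\log\log n-O(\log\log\log n).$$
Adding isolated vertices changes neither parameter, so we may take $G$ to have exactly $n$ vertices. \qed

\end{document}
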